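\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Complements for log Calabi-Yau threefolds]{A short proof of the boundedness of complements for log Calabi-Yau threefolds}
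\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Han, and Xue proved that a threefold pair with a klt $\Rr$-complement has an $n$-complement, with $n$ in a fixed finite set of multiples of a prescribed integer. We give a short proof of this theorem. It does not use Shokurov's theorem on Fano type pairs with arbitrary coefficients: every boundedness result that we quote concerns boundaries with a fixed denominator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\Cc$.

Complements first appeared in Shokurov's work on threefold flips \cite{Sho92}. On Fano type varieties, their indices were bounded by Birkar for hyperstandard coefficients \cite{Bir19}, and by Shokurov for arbitrary coefficients when a klt $\Rr$-complement exists \cite[Theorem 16]{Sho20}. Chen, Han, He, and Xie later shortened the proof of Shokurov's theorem and extended it to generalized pairs \cite{CHHX25}. In dimension three, Chen, Han, and Xue removed the Fano type hypothesis.

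\begin{thm}[{\cite[Theorem 1.1]{CHX24}}]\label{thm:main}
For each positive integer $l$ there is a finite set $\cN$ of positive multiples of $l$ with the following property.

If a threefold pair $(X/Z\ni z,B)$ admits an $\Rr$-complement that is klt over a neighborhood of $z$, then it admits an $n$-complement for some $n\in\cN$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. The companion results for non-klt pairs \cite[Theorems 1.2 and 1.3]{CHX24} are neither used nor reproved here.

The original proof takes Shokurov's theorem as an input. It approximates the boundary along a chain of hyperstandard sets until an Iitaka dimension stabilizes, and then compares two fibrations by a second minimal model program. The proof of Shokurov's theorem in \cite{CHHX25} uses such chains twice more. It also uses the constancy of the monoid of effective divisor classes in Fano type families \cite[Theorem 1.2]{CHHX25}.

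We need no such chain, no comparison of fibrations, and no theorem on effective monoids in families. If one grants Shokurov's theorem, as \cite{CHX24} does, then Proposition \ref{prop:fib} alone completes the induction; see Remark \ref{rem:short}. The later sections remove the dependence on that theorem.

Apart from the standard tools of the minimal model program, we quote Theorems \ref{thm:birkar}, \ref{thm:bdd}, and \ref{thm:cbf}. These are Birkar's theorem on complements, boundedness results of Hacon-Xu and Birkar, and the canonical bundle formula with bounded index. The last one is also an input of \cite{CHX24}. In all three, the denominator of the boundary is fixed.

\medskip
\noindent\textbf{Sketch of the proof.}
We use induction on the dimension. We may suppose that $(X,B)$ is klt and $K_X+B\sim_\Qq0$. Put $A:=\rd{mB}/m$, where $n+1$ divides $m$ for every index $n$ that the theorem gives for $l$ in lower dimensions.

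If $B-A$ is not big, it defines a fibration on a birational model. The boundaries $B$ and $A$ have the same moduli part, so its index is bounded in terms of $m$. We apply the induction hypothesis to the pair induced on the base by $B$ itself. As the hypothesis allows arbitrary coefficients, no further approximation is needed.

Suppose that $B-A$ is big. If some $D\ge A$ with $K_X+D\sim_\Qq0$ is not lc, we create a plt divisor and extend a complement from it. Otherwise we take one bounded complement of a finer round-down of $B$. If this complement is not klt, it again yields a fibration whose index depends only on $m$. If it is klt, then $X$ is bounded, and it is enough to find any member of $|-nK_X-\rd{(n+1)B}|$ with $m\mid n$. We find one by Dirichlet approximation on a single variety, a generic limit of hypothetical counterexamples.

Several ingredients come from earlier work. The division into cases, the rounding of boundaries, birational versions of complements, and the use of generators of the effective monoid are adapted from \cite{Sho20,CHHX25}. The last computation in Proposition \ref{prop:fib} is a valuative form of \cite[Proposition 3.5]{CHX24}. Anticanonical fibrations were used for fixed coefficient sets in \cite{Bir19,FMX19}. Lemma \ref{lem:ext} is the extension argument of Prokhorov and Shokurov \cite{PS01}, and taking limits along an ultrafilter follows de Fernex and Musta\c{t}\u{a} \cite{dFM09}. Our contribution is an induction in which every fibration is controlled by the first round-down $A$, together with the limit argument of Section \ref{sec:nv}.

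\medskip
\noindent\textit{Structure of the paper.}
Section \ref{sec:pre} fixes notation and recalls known results. Section \ref{sec:cbf} lifts complements from the base of a fibration, and Section \ref{sec:div} lifts them from a divisor. Section \ref{sec:nv} treats bounded varieties. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Divisors and pairs}
We follow the terminology of \cite{KM98}, except that $a(E,X,B)$ denotes the log discrepancy. A pair $(X/Z\ni z,B)$ consists of a contraction $X\to Z$ of normal quasi-projective varieties, a point $z\in Z$, and an $\Rr$-divisor $B\ge0$ such that $K_X+B$ is $\Rr$-Cartier. We write $D\sim D'$ when $D-D'$ is principal.

Except in Definition \ref{defn:comp} and in the final reduction in Section \ref{sec:proof}, we use the following conventions. Divisors have rational coefficients, $\dim X\le3$, the point $z$ is closed, and $Z$ is affine and is shrunk around $z$ whenever necessary. Accordingly, we consider only those prime divisors over $X$ whose centers meet the fiber $X_z$. Ampleness, nefness, bigness, and birational models are taken over $Z$.

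\begin{defn}
A \emph{CY divisor} on $X$ is a $\Qq$-divisor $D$, not necessarily effective, with $K_X+D\sim_\Qq0$. If $Y$ is a normal birational model of $X$, projective over $Z$, then $D_Y$ denotes the crepant transform of $D$ on $Y$. The numbers $a(E,D):=a(E,X,D)$ and the condition $n(K_X+D)\sim0$ do not depend on the model.

We call $D$ \emph{lc} (respectively \emph{klt}) if all $a(E,D)$ are non-negative (respectively positive). An \emph{lc place} of $D$ is a prime divisor $E$ over $X$ with $a(E,D)=0$. We say that $X$ is \emph{of Calabi-Yau type} if it carries an effective klt CY divisor.
\end{defn}

\begin{rem}\label{rem:extract}
Let $B$ and $D$ be effective CY divisors on $X$, with $B$ klt and $D$ lc. If $Y\to X$ extracts only lc places of $D$, then $Y$ is of Calabi-Yau type. Indeed, the klt CY divisor $(1-\epsilon)D+\epsilon B$ has effective transform on $Y$ for $0<\epsilon\ll1$. By \cite[Corollary 1.4.3]{BCHM10} applied to this divisor, any one exceptional lc place of $D$ can be extracted alone, with $Y$ being $\Qq$-factorial.
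\end{rem}

\begin{lem}\label{lem:mmp}
Let $X$ be $\Qq$-factorial and of Calabi-Yau type, $D$ a CY divisor, and $0\le A\le D$. There is a birational contraction $X\dashrightarrow X'$ to a $\Qq$-factorial variety, contracting only components of $D-A$, such that the strict transform $A'$ of $A$ has the following properties.
\begin{enumerate}
\item $-(K_{X'}+A')\sim_\Qq f^*H$ for a contraction $f:X'\to T$ over $Z$ and an ample $\Qq$-divisor $H$. Moreover, $\dim T=\dim X$ if and only if $D-A$ is big.
\item $a(E,X',A')\le a(E,X,A)$ for every $E$.
\item If $G$ is a CY divisor on $X$ with $G_{X'}\ge A'$, then $G\ge A$.
\end{enumerate}
\end{lem}
\begin{proof}
Take an effective klt CY divisor $B$ and $0<\epsilon\ll1$. Run the MMP for the klt pair $(X,B+\epsilon(D-A))$, noting that
$$K_X+B+\epsilon(D-A)\sim_\Qq\epsilon(D-A)\sim_\Qq-\epsilon(K_X+A).$$
In dimension at most three it ends with a good minimal model \cite{Kol92,KMM94}. This gives (1), and the negativity lemma gives (2). For (3), every prime divisor $P$ on $X$ satisfies $a(P,G)\le a(P,X',A')\le1-\mult_PA$.
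\end{proof}

\subsection{Complements}
\begin{defn}\label{defn:comp}
Let $(X/Z\ni z,B)$ be a pair, and let $(X,B^+)$ be lc over a neighborhood of $z$. We call $B^+$ an \emph{$\Rr$-complement} if $B^+\ge B$ and $K_X+B^+\sim_\Rr0$ over such a neighborhood. We call it an \emph{$n$-complement} if, over such a neighborhood,
$$n(K_X+B^+)\sim0\quad\text{and}\quad nB^+\ge n\rd{B}+\rd{(n+1)\{B\}}.$$
\end{defn}

Let $D$ be an effective lc CY divisor, and let $D^+$ be lc with $n(K_X+D^+)\sim0$. Since $nD^+$ is integral, the inequality in Definition \ref{defn:comp} holds at a prime divisor $E$ on $X$ exactly when
\begin{equation}\label{eq:ld}
n\,a(E,D^+)<(n+1)\,a(E,D)\quad\text{or}\quad a(E,D^+)=a(E,D)=0.
\end{equation}
We call $D^+$ a \emph{birational $n$-complement} of $D$ if \eqref{eq:ld} holds for every $E$ over $X$ with $a(E,D)\le1$. In that case $D^+_Y$ is an $n$-complement of $(Y,D_Y)$ on every model $Y$ with $D_Y\ge0$.

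We will prove the following statement for $d\le3$ by induction.

\medskip
\noindent\textbf{Statement $(\mathrm C_d)$.}
\emph{For each positive integer $l$ there is a non-empty finite set $\cN_d(l)$ of positive multiples of $l$ with the following property. If $\dim X\le d$ and $B$ is an effective klt CY divisor on $X$, then $(X/Z\ni z,B)$ has an $n$-complement for some $n\in\cN_d(l)$.}

\begin{rem}\label{rem:bir}
If $(\mathrm C_d)$ holds, then the complement can be chosen birational. Indeed, only finitely many exceptional divisors have $a(E,B)\le1$ \cite[Proposition 2.36]{KM98}. Extract exactly these by $Y\to X$ \cite[Corollary 1.4.3]{BCHM10}, and apply $(\mathrm C_d)$ to $B_Y$.
\end{rem}

\subsection{Boundedness for a fixed denominator}
In this subsection $Z$ is a point. Recall that a $\Qq$-factorial projective variety with a big effective klt CY divisor is of Fano type.

\begin{thm}[{\cite[Theorem 1.7]{Bir19}}]\label{thm:birkar}
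For each positive integer $m$ there is a positive multiple $N=N(m)$ of $m$ with the following property.

Let $X$ be $\Qq$-factorial and projective, $B$ a big klt CY divisor, and $0\le A\le B$ with $mA$ integral. Then there is an lc divisor $D\ge A$ with $N(K_X+D)\sim0$.
\end{thm}
The cited theorem assumes that $-(K_X+A)$ is nef. Lemma \ref{lem:mmp} reduces us to that case.

\begin{thm}[{\cite[Theorem 1.3]{HX15}, \cite[Theorem 1.2]{Bir19}}]\label{thm:bdd}
Fix positive integers $d$ and $N$. The $\Qq$-factorial projective klt pairs $(X,\Delta)$ of dimension $d$, with $\Delta$ big and $N(K_X+\Delta)\sim0$, form a bounded family. Moreover, $|-qK_X|$ defines a birational map for some $q>0$ depending only on $d$ and $N$.
\end{thm}
The second cited theorem concerns $\epsilon$-lc weak Fano varieties. We apply it to the $\frac1N$-lc weak Fano variety given by Lemma \ref{lem:mmp} with $A=0$, and return to $X$ by part (3) of that lemma.

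\section{Canonical bundle formulas}\label{sec:cbf}

\subsection{The formula and its index}
Let $(X,A)$ be lc, and let $f:X\to T$ be a contraction over $Z$ with $K_X+A\sim_\Qq f^*L$. A prime divisor $E$ over $X$ either dominates $T$, or satisfies
$$\ord_E|_{\Cc(T)}=e_E\ord_Q$$
for a positive integer $e_E$ and a prime divisor $Q$ over $T$ (cf.\ \cite[Lemma 2.45]{KM98}). In the latter case we say that $E$ lies over $Q$. The \emph{discriminant} b-divisor $\bA$ is defined by
\begin{equation}\label{eq:disc}
1-\mult_Q\bA=\min\{a(E,X,A)/e_E\mid E\text{ lies over }Q\}.
\end{equation}
Its trace $\bA_T$ is effective. The \emph{moduli part} $\bM$ is defined by $K_{T'}+\bA_{T'}+\bM_{T'}=\tau^*L$ on each birational model $\tau:T'\to T$. It descends to a nef divisor on some model \cite[Theorem 3.6]{FG14}.

\begin{thm}\label{thm:cbf}
For each positive integer $m$ there is an integer $p=p(m)\ge2$ with the following property.

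In the situation above, suppose that $\dim T<\dim X\le3$ and that $mA$ is integral. Then $L$ can be chosen so that $p(K_X+A)\sim pf^*L$ and $p\bM$ is b-Cartier. If $\dim T=\dim X-1$, then $p\bM$ moreover descends to a base point free divisor on some model.
\end{thm}
When $T$ is a point, this says that $p(K_X+A)\sim0$, which is \cite[Corollary 1.6]{JL20}. For $\dim T>0$, the first assertion is \cite[Proposition 3.1]{CHL23}, which is unconditional in these dimensions; cf.\ \cite[Proposition 6.3]{Bir19}. The case of relative dimension one is \cite[\S7.5 and Theorem 8.1]{PS09}; see also \cite[Theorem 5.5]{FMX19}.

\subsection{Lifting complements from the base}
In the next proposition only the denominator of $A$ is fixed. That of $D$ is arbitrary.

\begin{prop}\label{prop:fib}
Assume $(\mathrm C_{d-1})$. Let $l$ and $m$ be positive integers, and put $p:=p(m)$.

Let $\dim X=d$, let $D$ be an lc CY divisor on $X$, and let $0\le A\le D$ with $mA$ integral. Let $f:X\to T$ be a contraction over $Z$ such that
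\begin{enumerate}
\item $\dim T<d$, and $-(K_X+A)\sim_\Qq f^*H$ with $H$ ample, and
\item every lc place of $D$ dominates $T$.
\end{enumerate}
Then $D$ has a birational $n$-complement for some $n\in\cN_{d-1}(lp)$.
\end{prop}
\begin{proof}
Since $0\le D-A\sim_\Qq f^*H$, we may choose $H$ so that $D=A+f^*H$. If $T$ is a point, then $p(K_X+D)\sim0$, and we take $D^+=D$.

Suppose that $\dim T>0$, and take $L$ and $\bM$ for $(X,A)$ as in Theorem \ref{thm:cbf}. We claim that $p\bM$ descends to a base point free divisor. This is known in relative dimension one. Otherwise $T$ is a curve. Either $T=Z$ is affine, or $T$ is complete and $\deg K_T\le\deg L<0$, so that $T=\Pp^1$. In both cases the nef Cartier divisor $p\bM_T$ is base point free.

By \eqref{eq:disc}, the discriminant $\bD$ of $(X,D)$ is the sum of $\bA$ and the pullback of $H$. Thus $(X,D)$ has the same moduli part $\bM$, and
$$p(K_X+D)\sim pf^*(K_T+\bD_T+\bM_T).$$
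Choose a resolution $\tau:T'\to T$ on which $p\bM$ descends to a base point free divisor and $\bD_{T'}$ has snc support. By (2), all coefficients of $\bD_{T'}$ are less than $1$. Take a general $M\in|p\bM_{T'}|$ and put $G:=\tau_*(\bD_{T'}+\frac1pM)$. Then $G$ is an effective klt CY divisor on $T$, and $p(K_X+D)\sim pf^*(K_T+G)$. Since $a(Q,G)=1-\mult_Q\bD-\frac1p\ord_QM$, formula \eqref{eq:disc} gives
$$r_E:=a(E,D)-e_E\,a(Q,G)\ge0\quad\text{whenever $E$ lies over $Q$.}$$

By Remark \ref{rem:bir}, $G$ has a birational $n$-complement $G^+$ with $n\in\cN_{d-1}(lp)$. Put
$$D^+:=D+f^*(G^+-G).$$
As $p\mid n$, we have $n(K_X+D^+)\sim nf^*(K_T+G^+)\sim0$. If $E$ dominates $T$, then $a(E,D^+)=a(E,D)\ge0$, so \eqref{eq:ld} holds. If $E$ lies over $Q$, then
$$a(E,D^+)=r_E+e_E\,a(Q,G^+)\ge0.$$
If in addition $a(E,D)\le1$, then $0<a(Q,G)\le1$, and therefore
\[
n\,a(E,D^+)<nr_E+(n+1)e_E\,a(Q,G)\le(n+1)\,a(E,D).\qedhere
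\]
\end{proof}

\begin{rem}\label{rem:short}
With Shokurov's theorem \cite[Theorem 16]{Sho20} as an input, the induction is already complete. Let $B$ be an effective klt CY divisor on a $\Qq$-factorial $X$. If $B$ is big, then $X$ is of Fano type over $Z$, and that theorem applies. If not, apply Lemma \ref{lem:mmp} and Proposition \ref{prop:fib} with $D=B$, $A=0$, and $m=1$. We do not use this remark below.
\end{rem}

\section{Lifting complements from a divisor}\label{sec:div}

The first lemma is a form of \cite[Proposition 4.4.1]{Pro01}; see also \cite{PS01}. We recall the proof.

\begin{lem}\label{lem:ext}
Let $(X,S+A)$ be a $\Qq$-factorial plt pair, where $S=\rd{S+A}$ is a prime divisor meeting $X_z$. Suppose that $(n+1)A$ is integral and $-(K_X+S+A)$ is nef and big. Let $\Theta^+\ge\Diff_S(A)$ be lc with $n(K_S+\Theta^+)\sim0$. Then there is an lc divisor $B^+\ge S+A$ with $n(K_X+B^+)\sim0$.
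\end{lem}
\begin{proof}
On a log resolution $g:W\to X$, write $K_W+\tilde S+\tilde A=g^*(K_X+S+A)$, where $\tilde S$ is the strict transform of $S$. Put $L:=-n(K_W+\tilde S)-\rd{(n+1)\tilde A}$. Then
$$L-\tilde S=K_W+\{(n+1)\tilde A\}-(n+1)g^*(K_X+S+A).$$
So $H^0(W,L)\to H^0(\tilde S,L|_{\tilde S})$ is surjective by Kawamata-Viehweg vanishing. We have $\Theta^+_{\tilde S}\ge\tilde A|_{\tilde S}$, and the coefficients of $\tilde A$ are less than $1$. Hence the integral divisor
$$n\Theta^+_{\tilde S}-\rd{(n+1)\tilde A}|_{\tilde S}\sim L|_{\tilde S}$$
has coefficients greater than $-1$, and so is effective. Extend it to $R\in|L|$, and put
$$B^+:=g_*\Big(\tilde S+\tfrac1n\big(\rd{(n+1)\tilde A}+R\big)\Big).$$
Then $B^+\ge S+A$, $n(K_X+B^+)\sim0$, and $\Diff_S(B^+-S)=\Theta^+$.

For rational $0<t<1$, put $\Delta_t:=(1-t)(S+A)+tB^+$. Its different on $S$ is klt, so $(X,\Delta_t)$ is plt near $S$ \cite[Theorem 5.50]{KM98}. Since $-(K_X+\Delta_t)$ is nef and big, the non-klt locus of $(X,\Delta_t)$ meets $X_z$ in a connected set \cite[Theorem 17.4]{Kol92}. Thus $(X,\Delta_t)$ is plt near $X_z$. Letting $t\to1$ shows that $B^+$ is lc.
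\end{proof}

\begin{prop}\label{prop:div}
Assume $(\mathrm C_{d-1})$, and let $l$ be a positive integer.

Let $X$ be $\Qq$-factorial of dimension $d$, $B$ a klt CY divisor, and $0\le A\le B$ with $B-A$ big. Suppose that some CY divisor $D\ge A$ is not lc. Then $(X/Z\ni z,A)$ has an $n$-complement for some $n\in\cN_{d-1}(l)$.
\end{prop}
\begin{proof}
\emph{Step 1. We construct a plt model.}
By Kodaira's lemma, there is a log resolution $g:W\to X$ with $g^*(B-A)\sim_\Qq H+F$, where $H\ge0$ is a general ample $\Qq$-divisor and $F\ge0$. We may assume that $\Supp F$ is snc and contains all exceptional divisors and the supports of $B_W$ and $D_W$. For $0<\epsilon\ll1$,
$$G:=B_W+\epsilon\big(H+F-g^*(B-A)\big)$$
is a klt CY divisor on $W$ with snc support, and $g_*G\ge A+\epsilon g_*H$.

Some coefficient of $D_W$ exceeds $1$. So there is a least $t\in(0,1)$ for which a coefficient of $(1-t)G+tD_W$ equals $1$. After perturbing the coefficients of $F$ and changing $H$ accordingly, this happens for exactly one component $S$. Then $\Gamma:=(1-t)g_*G+tD$ is an lc CY divisor whose only lc place is $S$, and
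$$\Gamma\ge A+(1-t)\epsilon g_*H.$$

Let $Y\to X$ extract $S$ as in Remark \ref{rem:extract}, with $Y=X$ if $S$ is not exceptional. Write $\Gamma_Y=S+C$. Let $\hat A$ be the strict transform of $A$, with its component along $S$ removed. Then $C-\hat A$ is effective and big, since it contains a positive multiple of the strict transform of $H$.

For each $n\ge1$, put $A_n:=\rd{(n+1)\hat A}/(n+1)$. It suffices to find $n\in\cN_{d-1}(l)$ and an lc divisor $B^+$ on $X$ with
\begin{equation}\label{eq:goal}
n(K_X+B^+)\sim0\quad\text{and}\quad B^+_Y\ge S+A_n.
\end{equation}
Indeed, $\lceil nk/(n+1)\rceil=k$ for integers $0\le k\le n$, so \eqref{eq:goal} implies $nB^+\ge\rd{(n+1)A}$.

\smallskip
\emph{Step 2. We choose $n$.}
The pair $(Y,S+C)$ is plt. Hence $S\subset Y$ is normal, and $\Theta:=\Diff_S(C)$ is an effective klt CY divisor on it.

For any $n$, apply Lemma \ref{lem:mmp} to $S+A_n\le\Gamma_Y$. This gives a model $Y'$, depending on $n$, on which $S$ is not contracted. Denote strict transforms on $Y'$ by primes. The pair $(Y',S'+C')$ is plt, because $S$ is the only lc place of $\Gamma$. Adjunction on a common resolution shows that $\Diff_{S'}(C')=\Theta_{S'}$. Also, $(Y',S'+A_n')$ is plt and $-(K_{Y'}+S'+A_n')$ is nef and big.

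By \cite[Theorem 17.4]{Kol92}, the fiber of $S'$ over $z$ is connected. The Stein factorizations of $S\to Z$ and $S'\to Z$ have the same finite part $Z_S\to Z$, so exactly one point $z_S\in Z_S$ lies over $z$. By Remark \ref{rem:bir}, applied to $(S/Z_S\ni z_S,\Theta)$, the divisor $\Theta$ has a birational $n$-complement $\Theta^+$ over a neighborhood of $z$, for some $n\in\cN_{d-1}(l)$. Fix this $n$ and the corresponding $Y'$.

\smallskip
\emph{Step 3. We extend the complement.}
Put $\Lambda:=\Diff_{S'}(A_n')\le\Theta_{S'}$, and let $P$ be a prime divisor on $S'$. Since $(n+1)A_n'$ is integral, the formula for the different \cite[16.6 and 16.7]{Kol92} gives
$$1-\mult_P\Lambda=\frac{j}{r(n+1)}$$
with positive integers $r$ and $j\le n+1$. By \eqref{eq:ld}, the integer $n\,a(P,\Theta^+)$ is less than $j/r$. Hence
$$a(P,\Theta^+)\le\frac{j-1}{rn}\le\frac{j}{r(n+1)}.$$
Thus $\Theta^+_{S'}\ge\Lambda$. Now Lemma \ref{lem:ext} on $Y'$, followed by Lemma \ref{lem:mmp}(3), gives \eqref{eq:goal}.
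\end{proof}

\section{Non-vanishing on bounded varieties}\label{sec:nv}

\begin{prop}\label{prop:nv}
For positive integers $d\le3$, $N$, and $l$, there is a finite set $\cN$ of positive multiples of $l$ with the following property.

Let $(X,\Delta)$ be a $\Qq$-factorial projective klt pair of dimension $d$, with $\Delta$ big and $N(K_X+\Delta)\sim0$. Then for every effective klt CY divisor $B$ on $X$, there is $n\in\cN$ with
$$|-nK_X-\rd{(n+1)B}|\ne\emptyset.$$
\end{prop}
\begin{proof}
Suppose not. For each $i\ge1$, choose $(X_i,\Delta_i,B_i)$ such that the linear system is empty for every positive multiple $n\le i$ of $l$.

By Theorem \ref{thm:bdd}, we may embed all $X_i$ in one projective space so that $X_i$ and $\Supp\Delta_i$ have bounded degree. Adjunction on a general curve section gives $\deg(-K_{X_i})\le(d-1)\deg X_i+2\le c$ for a constant $c$. Write $B_i=\sum_{j\ge1}b_{ij}P_{ij}$ as a sum of distinct prime divisors followed by zero terms, with $b_{i1}\ge b_{i2}\ge\cdots$. Then
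\begin{equation}\label{eq:deg}
\sum_jb_{ij}\deg P_{ij}\le c,\quad\text{and hence}\quad b_{ij}\le c/j.
\end{equation}

\smallskip
\emph{Step 1. We pass to a limit.}
Fix a non-principal ultrafilter on the set of indices $i$. ``Almost all $i$'' means all $i$ in some member of it. Let $\Kk$ be the corresponding ultrapower of $\Cc$; as an abstract field it is isomorphic to $\Cc$. Closed points $s_i$ of a $\Cc$-scheme of finite type determine a $\Kk$-point $s$. A polynomial vanishes at $s$ exactly when it vanishes at almost all $s_i$. So a constructible condition holds at $s$ exactly when it holds at almost all $s_i$. Applying this to Hilbert schemes, every sequence of subvarieties of bounded degree has a limit, which is a subvariety over $\Kk$.

Let $(V,\Delta)$ be the limit of $(X_i,\Delta_i)$, taken componentwise for $\Delta_i$. Let $b_j\in[0,1]$ be the real limit of the $b_{ij}$ along the ultrafilter. If $b_j>0$, then $\deg P_{ij}$ is bounded for almost all $i$ by \eqref{eq:deg}, and we let $P_j\subset V$ be the limit of the $P_{ij}$. Terms with $b_j=0$ are omitted from sums on $V$. Thus $\sum_jb_j\deg P_j\le c$.

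Over a dense open subset of any integral base, a family of normal projective varieties with finitely many marked divisors has a simultaneous log resolution. After a further shrinking, any given divisorial sheaf is flat and restricts to the corresponding divisorial sheaves on the fibers. So the properties in the next sentence are constructible, and they pass to the limit. The variety $V$ is normal, $N(K_V+\Delta)\sim0$, the pair $(V,\Delta)$ is klt, and for any fixed integers $n,w_1,\dots,w_J$,
\begin{equation}\label{eq:h0}
h^0\Big(V,-nK_V-\sum_{j\le J}w_jP_j\Big)=h^0\Big(X_i,-nK_{X_i}-\sum_{j\le J}w_jP_{ij}\Big)\quad\text{for almost all }i.
\end{equation}

By Theorem \ref{thm:bdd} and \eqref{eq:h0}, we have $h^0(V,-tqK_V)\ge\binom{t+d}{d}$ for all $t\ge1$. Hence a small $\Qq$-factorialization of $V$ is of Fano type. Its class group and Cox ring are therefore finitely generated \cite[Corollary 1.3.2]{BCHM10}. In particular, there are non-zero effective Weil divisors $E_1,\dots,E_r$ whose classes generate the monoid of effective classes in $\Cl(V)$. They span a closed cone $\mathcal E\subset\Cl(V)_\Rr$.

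\smallskip
\emph{Step 2. We reduce to finitely many coefficients.}
Fix $J$ and rational numbers $0\le b_j'<b_j$ for $j\le J$. For almost all $i$ we have $\sum_{j\le J}b'_jP_{ij}\le B_i$. By Theorem \ref{thm:birkar}, a positive multiple of $-K_{X_i}-\sum_{j\le J}b'_jP_{ij}$, independent of $i$, has a section. By \eqref{eq:h0}, the class $-K_V-\sum_{j\le J}b'_jP_j$ lies in $\mathcal E$. Since $\mathcal E$ is closed,
\begin{equation}\label{eq:cone}
-K_V-\sum_{j\le J}b_jP_j\in\mathcal E\quad\text{for every }J.
\end{equation}

Write $P_j\sim\sum_ku_{jk}E_k$ with $u_{jk}\in\Zz_{\ge0}$. As $u_{jk}\le\deg P_j$, each series $\sum_jb_ju_{jk}$ converges. Passing to the limit in \eqref{eq:cone} gives $-K_V-\sum_jb_jP_j\in\mathcal E$. Now fix $J$ so large that $c_k:=\sum_{j>J}b_ju_{jk}<1$ for every $k$. Then there are real numbers $c_k'\ge0$ with
\begin{equation}\label{eq:rel}
-K_V=\sum_{j\le J}b_jP_j+\sum_kc_kE_k+\sum_kc_k'E_k\quad\text{in }\Cl(V)_\Rr.
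\end{equation}

\smallskip
\emph{Step 3. We approximate.}
Abbreviate the right side of \eqref{eq:rel} as $\sum_\nu x_\nu F_\nu$, without collecting terms. Let $t$ be a positive multiple of $l$ that kills the torsion of $\Cl(V)$. For any small $\delta>0$, Dirichlet's theorem gives integers $n_0\ge1$ and $y_\nu\ge0$ with $|n_0x_\nu-y_\nu|<\delta$ for all $\nu$. The class
$$n_0K_V+\sum_\nu y_\nu F_\nu=\sum_\nu(y_\nu-n_0x_\nu)F_\nu$$
is a lattice point of $\Cl(V)_\Rr$, so it is zero once $\delta$ is small enough. With $n:=tn_0$, we obtain
\begin{equation}\label{eq:lin}
-nK_V\sim\sum_\nu ty_\nu F_\nu.
\end{equation}
We also take $\delta$ so small that $t\delta<1-x_\nu$ whenever $x_\nu<1$. For such $\nu$ we have $(n+1)x_\nu<ty_\nu+1$, that is, $\rd{(n+1)x_\nu}\le ty_\nu$. If $x_\nu=1$, then $ty_\nu=n$.

Put $w_j:=\min\{n,\rd{(n+1)b_j}\}$, which is zero for $j>c(n+1)$. For $j\le J$, the coefficient of the term $P_j$ in \eqref{eq:lin} is at least $w_j$. For the remaining terms,
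$$\sum_{j>J}w_jP_j\sim\sum_k\Big(\sum_{j>J}w_ju_{jk}\Big)E_k,\qquad\sum_{j>J}w_ju_{jk}\le\rd{(n+1)c_k}.$$
Hence \eqref{eq:lin} shows that $|-nK_V-\sum_jw_jP_j|\neq\emptyset$. By \eqref{eq:h0}, we get $|-nK_{X_i}-\sum_jw_jP_{ij}|\ne\emptyset$ for almost all $i$.

Finally, $b_{ij}<1$ and the floor function is upper semicontinuous. So for each $j$ we have $\rd{(n+1)b_{ij}}\le w_j$ for almost all $i$. By \eqref{eq:deg}, only the finitely many $j\le c(n+1)$ matter. Therefore $|-nK_{X_i}-\rd{(n+1)B_i}|\ne\emptyset$ for almost all $i$, and in particular for some $i\ge n$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{thm}\label{thm:ind}
Statement $(\mathrm C_d)$ holds for every $d\le3$.
\end{thm}
\begin{proof}
Take $\cN_0(l):=\{l\}$. Let $d\ge1$ and assume $(\mathrm C_{d-1})$. Define, in this order,
\begin{align*}
\cN'&:=\cN_{d-1}(l),& m&:=\prod_{n\in\cN'}(n+1),\\
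\cN''&:=\cN_{d-1}(l\,p(m)),& m^*&:=m\prod_{n\in\cN''}(n+1).
\end{align*}
Let $N:=N(m^*)$ be as in Theorem \ref{thm:birkar}, and let $\cN'''$ be the set given by Proposition \ref{prop:nv} for $d$, $N$, and $lm$. We show that $\cN_d(l):=\cN'\cup\cN''\cup\cN'''$ works.

Let $B$ be an effective klt CY divisor on $X$. We may assume that $\dim X=d$ and, after a small modification, that $X$ is $\Qq$-factorial. Put
$$A:=\rd{mB}/m,\qquad A^*:=\rd{m^*B}/m^*.$$
Then $A\le A^*\le B$, and
\begin{equation}\label{eq:round}
\rd{(n+1)B}=\begin{cases}\rd{(n+1)A}&\text{if }n\in\cN',\\ \rd{(n+1)A^*}&\text{if }n\in\cN''.\end{cases}
\end{equation}

\smallskip
\noindent\emph{Case 1: $B-A$ is not big.}
Lemma \ref{lem:mmp}, applied to $A\le B$, gives $X\dashrightarrow X'\to T$ with $\dim T<d$. As $B$ has no lc places, Proposition \ref{prop:fib} gives a birational $n$-complement of $B_{X'}$ with $n\in\cN''$. Its transform on $X$ is an $n$-complement of $(X,B)$.

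\smallskip
\noindent\emph{Case 2: $B-A$ is big, and some CY divisor $D\ge A$ is not lc.}
Proposition \ref{prop:div} gives an $n$-complement of $(X,A)$ with $n\in\cN'$. By \eqref{eq:round}, it is an $n$-complement of $(X,B)$.

\smallskip
From now on we may assume that $B-A$ is big and that
\begin{equation}\label{eq:alllc}
\text{every CY divisor $G\ge A$ on $X$ is lc.}
\end{equation}
Then $Z$ is a point. Otherwise we could violate \eqref{eq:alllc} by adding to $B$ a large multiple of the pullback of an effective principal divisor through $z$. By Theorem \ref{thm:birkar}, there is an lc divisor $D\ge A^*$ with $N(K_X+D)\sim0$.

\smallskip
\noindent\emph{Case 3: $D$ is not klt.}
Let $Y\to X$ be a $\Qq$-factorial dlt modification of $(X,D)$. By Remark \ref{rem:extract}, $Y$ is of Calabi-Yau type. Let $C$ be the coefficientwise maximum of $\rd{D_Y}$ and the strict transform of $A$. Then $C\le D_Y$ and $mC$ is integral. Apply Lemma \ref{lem:mmp} to $C\le D_Y$, obtaining $f:Y'\to T$ with $-(K_{Y'}+C')\sim_\Qq f^*H$.

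Let $E$ be an lc place of $D$. Since $(Y,D_Y)$ is dlt, we have $D_Y=\rd{D_Y}=C$ near the generic point of the center of $E$. Hence
$$a(E,Y',C')\le a(E,Y,C)=0.$$
Suppose that $E$ does not dominate $T$. Choose $0\le H_1\sim_\Qq H$ whose support contains the image of $E$. Then $C'+f^*H_1$ is a CY divisor that is not lc. By Lemma \ref{lem:mmp}(3), its transform on $Y$ is at least $C$, so its transform on $X$ is at least $A$. This contradicts \eqref{eq:alllc}.

Thus every lc place of $D$ dominates $T$. As there is at least one, $\dim T<d$. Proposition \ref{prop:fib}, applied to $C'\le D_{Y'}$, gives a birational $n$-complement $D^+$ of $D$ with $n\in\cN''$. On $X$, by \eqref{eq:round},
$$nD^+\ge n\rd{D}+\rd{(n+1)\{D\}}\ge\rd{(n+1)A^*}=\rd{(n+1)B}.$$
So $D^+$ is an $n$-complement of $(X,B)$.

\smallskip
\noindent\emph{Case 4: $D$ is klt.}
The divisor $D\sim_\Qq B$ is big. Proposition \ref{prop:nv} gives $n\in\cN'''$ and $R\in|-nK_X-\rd{(n+1)B}|$. Put $B^+:=\frac1n(\rd{(n+1)B}+R)$. Then $n(K_X+B^+)\sim0$, and $B^+\ge A$ because $m\mid n$. By \eqref{eq:alllc}, $B^+$ is lc. Hence it is an $n$-complement of $(X,B)$.
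\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cN:=\cN_3(l)$. An $n$-complement of the given klt $\Rr$-complement is also one of $(X/Z\ni z,B)$. So after enlarging $B$ and shrinking $Z$, we may assume that $Z$ is affine, $(X,B)$ is klt, and
$$K_X+B=\sum_kr_k\operatorname{div}(\varphi_k)$$
for some real numbers $r_k$ and rational functions $\varphi_k$. We may replace $z$ by a closed point of its closure, since every neighborhood of that point contains $z$.

View the displayed equality as a linear system in the $r_k$ and the irrational coefficients of $B$. It is defined over $\Qq$, so its rational solutions are dense among its real solutions. A rational solution close enough to the given one yields an effective klt CY divisor $B'$ with $\rd{(n+1)B'}=\rd{(n+1)B}$ for all $n\in\cN$. By Theorem \ref{thm:ind}, $(X/Z\ni z,B')$ has an $n$-complement for some $n\in\cN$. This is an $n$-complement of $(X/Z\ni z,B)$.
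\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CHHX25]{CHHX25} G. Chen, J. Han, Y. He, and L. Xie, \emph{Boundedness of complements for generalized pairs}, arXiv:2501.03739.

\bibitem[CHL23]{CHL23} G. Chen, J. Han, and J. Liu, \emph{On effective log Iitaka fibrations and existence of complements}, Int. Math. Res. Not. IMRN (2024); arXiv:2301.04813. Numbering as cited in \cite{CHX24}.

\bibitem[CHX24]{CHX24} G. Chen, J. Han, and Q. Xue, \emph{Boundedness of complements for log Calabi-Yau threefolds}, arXiv:2409.01310.

\bibitem[dFM09]{dFM09} T. de Fernex and M. Musta\c{t}\u{a}, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 491--515.

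\bibitem[FMX19]{FMX19} S. Filipazzi, J. Moraga, and Y. Xu, \emph{Log canonical $3$-fold complements}, arXiv:1909.10098. Numbering as cited in \cite{CHX24}.

\bibitem[FG14]{FG14} O. Fujino and Y. Gongyo, \emph{On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier \textbf{64} (2014), 1721--1735.

\bibitem[HX15]{HX15} C. D. Hacon and C. Xu, \emph{Boundedness of log Calabi-Yau pairs of Fano type}, Math. Res. Lett. \textbf{22} (2015), 1699--1716.

\bibitem[JL20]{JL20} C. Jiang and H. Liu, \emph{Boundedness of log pluricanonical representations of log Calabi-Yau pairs in dimension $2$}, arXiv:2002.11928.

\bibitem[KMM94]{KMM94} S. Keel, K. Matsuki, and J. M\textsuperscript{c}Kernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994), 99--119; corrections, ibid. \textbf{122} (2004), 625--630.

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

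\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Pro01]{Pro01} Yu. G. Prokhorov, \emph{Lectures on complements on log surfaces}, MSJ Memoirs \textbf{10}, Math. Soc. Japan, 2001.

\bibitem[PS01]{PS01} Yu. G. Prokhorov and V. V. Shokurov, \emph{The first main theorem on complements: from global to local}, Izv. Math. \textbf{65} (2001), 1169--1196.

\bibitem[PS09]{PS09} Yu. G. Prokhorov and V. V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\bibitem[Sho92]{Sho92} V. V. Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Sho20]{Sho20} V. V. Shokurov, \emph{Existence and boundedness of $n$-complements}, arXiv:2012.06495.

\end{thebibliography}

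\end{document}
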